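\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\jn}{J^{\mathrm{neum}}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathsf #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Oscillations in a boundary driven Kawasaki process]
{Oscillations and chaotic attractors in the stationary state of the boundary driven Kawasaki process with long range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


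\begin{abstract}
We study a one-component lattice gas with a Kac pair interaction, reversible in the bulk and driven by two particle reservoirs. For weak interactions, its stationary empirical density is known to converge to the stationary solution of the hydrodynamic equation. We prove that this law of large numbers fails in general, in every dimension. For an open set of interactions and reservoir densities, the stationary solution is unique but exponentially unlikely, and the stationary process converges to a time periodic profile with a uniform random phase. More generally, up to a $C^1$ small error, every flow on a closed manifold occurs on an attractor which carries the stationary state. The interaction can be chosen either ferromagnetic, or with a strictly convex free energy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The macroscopic description of a diffusive system placed between two reservoirs starts from a law of large numbers, called hydrostatics: under the stationary measure, the empirical density converges to a time independent solution of the hydrodynamic equation. Fick's law is a statement about this profile, and the large deviations of the density and of the current are measured from it \cite{bdgjl,der}. Hydrostatics has been proved for many short range gases with one conserved quantity \cite{els,flm}. Their hydrodynamic equation has a comparison principle, which drives all solutions to the same profile.

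This paper deals with the Kawasaki dynamics with Neumann Kac interaction, studied by Mourragui and Orlandi \cite{mo} in one dimension and by Mourragui \cite{m} in higher dimensions. Particles move in a cylinder of length $2N+1$, subject to exclusion and to a pair potential whose range is of order $N$. The jump rates satisfy detailed balance and there is no external field. At the two ends, reservoirs fix the densities $b_-$ and $b_+$. In the diffusive scaling the density solves
\begin{equation}\label{hyd}
\begin{cases}
\partial_t\rho+\nabla\cdot\mathbf J(\rho)=0,\qquad
\mathbf J(\rho)=-\nabla\rho+\sigma(\rho)\nabla(\jn\star\rho),\\
\rho=b_\pm\quad\text{on }\{u_1=\pm1\},
\end{cases}
\end{equation}
where $\sigma(\rho)=2\rho(1-\rho)$, and the inverse temperature $\beta$ is included in the kernel $\jn$.

In \cite{mo,m} the hydrodynamic limit and the dynamical large deviations are obtained for every $\beta$. Hydrostatics, and with it the law of large numbers for the stationary current, is obtained only for small $\beta$, where the stationary solution of \eqref{hyd} is unique and globally attracting. At low temperature, stationary solutions of related equations have been constructed \cite{dpt,boc}, and their bearing on Fick's law and on uphill diffusion is discussed in \cite{cdp,dop}. These works leave open a more basic question: is the stationary measure described by stationary solutions at all? On the torus the free energy is a Lyapunov functional \cite{gl}, which excludes any sustained motion. With reservoirs, neither this argument nor the comparison principle is available.

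We show that the answer is negative, and that essentially any finite dimensional dynamics can take the place of the stationary profile. Given a vector field on a sphere, subject only to a symmetry, we construct an interaction and two densities $b_\pm$ for which \eqref{hyd} has an attracting invariant sphere carrying nearly this vector field. All solutions converge to the sphere, except those which converge to one unstable stationary solution (Theorem \ref{th1}). The stationary measure of the particle system concentrates, exponentially in the volume, on any attractor whose basin is dense in the sphere (Theorem \ref{th2}).

For a rotation of the circle, this gives a gas in which constant reservoirs sustain a time periodic macroscopic density and current (Corollary \ref{cor1}). Hydrostatics then fails although the stationary solution is unique. Other choices give Anosov attractors of arbitrarily large dimension (Corollary \ref{cor2}). All this occurs already in dimension one. It occurs for ferromagnetic interactions, with $\beta$ as close as we wish to the mean field critical value. It also occurs for interactions with a strictly convex free energy, which have no equilibrium phase transition and satisfy hydrostatics when $b_-=b_+$.

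Periodic behavior is well known in mean field systems whose bulk dynamics is not reversible, see \cite{gp} and, for non-reciprocal forces between two species, \cite{gn}. For scalar equations, Hopf bifurcations have been produced by a moving trigger \cite{gs} and by a dynamic boundary condition \cite{ps}. To our knowledge, no example was known for a one-component conservative gas with reversible bulk dynamics and constant reservoirs.

The idea of realizing prescribed vector fields on center manifolds of parabolic equations comes from the work of Fiedler and Pol\'a\v cik on equations with a nonlocal term \cite{fp}, and from \cite{po,dp,va}. Two further difficulties arise here. First, the nonlinearity is imposed by the exclusion rule, and only an even convolution kernel and two numbers are free. Second, an invariant manifold, even a stable one, says nothing about the stationary measure, which could live on another attractor. We therefore have to describe all solutions.

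Our proof starts from an interaction for which finitely many Fourier modes are neutral. An entropy estimate shows that the whole global attractor is small, hence lies in a center manifold. The current flowing between the reservoirs couples the neutral modes in a non-symmetric way, and this coupling can be prescribed through the remaining Fourier coefficients of the interaction. Two more reductions, which keep track of all bounded solutions, produce the given vector field. We return to the particles by an argument of Freidlin--Wentzell type \cite{fw}, in the spirit of \cite{bg,flt}.

The kernels we construct oscillate, and we do not know whether periodic behavior can occur for a nonnegative kernel which decreases with the distance. In the chaotic case we identify the attractor carrying the stationary measure, but not the invariant measure selected on it.

Section \ref{sec2} contains the model and the results, and Section \ref{sec3} the tools. In Section \ref{sec4} we reduce \eqref{hyd} to an ordinary differential equation, whose linear part is adjusted in Section \ref{sec5}. Theorem \ref{th1} is proved in Section \ref{sec6}, and the results on the stationary measure in Section \ref{sec7}.

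\section{Notation and Results}\label{sec2}

Let $d\ge1$, $\Lambda=(-1,1)\times\mathbb T^{d-1}$ and $\Lambda_N=\{-N,\dots,N\}\times\mathbb T_N^{d-1}$, where $\mathbb T=\R/\mathbb Z$ and $\mathbb T_N=\mathbb Z/N\mathbb Z$. An \emph{interaction} is an even function $J\in C^\infty(\R)$ supported in $(-1,1)$. Its Neumann kernel is
\[
\jn(u,v)=J(u_1-v_1)+J(u_1+v_1-2)+J(u_1+v_1+2),
\]
and $(\jn\star\rho)(u)=\int_\Lambda\jn(u,v)\rho(v)\,dv$. The energy of $\eta\in\{0,1\}^{\Lambda_N}$ is
\[
H_N(\eta)=-N^{-d}\sum_{x,y\in\Lambda_N}\jn(x/N,y/N)\,\eta(x)\eta(y).
\]
We call \emph{data} a triple $(J,b_-,b_+)$ with $b_\pm\in(0,1)$. The associated process has generator
\begin{align*}
\mathfrak L_Nf(\eta)={}&N^2\sum_{i=1}^d\ \sum_{x,x+e_i\in\Lambda_N}
e^{-\frac12[H_N(\eta^{x,x+e_i})-H_N(\eta)]}\big[f(\eta^{x,x+e_i})-f(\eta)\big]\\
&+N^2\sum_{\pm}\sum_{x:\,x_1=\pm N}\big\{b_\pm(1-\eta(x))+(1-b_\pm)\eta(x)\big\}\big[f(\eta^x)-f(\eta)\big].
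\end{align*}
Here $\eta^{x,y}$ is obtained by exchanging $\eta(x)$ and $\eta(y)$, and $\eta^x$ by flipping $\eta(x)$. For $J\ge0$ this is the process of \cite{mo,m}, with $\beta=\int J$ and probability kernel $J/\beta$; unlike \cite{m}, we do not ask this kernel to be bounded by one. We write $\Pb_\eta$ for the law of the process started from $\eta$, and $\mu_N$ for its unique stationary measure.

Let $\<\cdot,\cdot\>$ and $\|\cdot\|$ be the scalar product and the norm of $L^2$. Let $\mc F$ be the set of measurable profiles $\gamma:\Lambda\to[0,1]$ with the weak topology. It is compact, and is metrized by the norm $\|\cdot\|_{-1}$ of the dual of $H^1_0(\Lambda)$. The empirical density $\pi^N(\eta)\in\mc F$ is the step function whose value at $u$ is $\eta(x)$, where $x$ is the site closest to $Nu$. We set $\pi^N_t=\pi^N(\eta_t)$.

The operator $\frac12\jn\star$ has the eigenfunctions $\cos(k\pi(u_1+1)/2)$, with eigenvalues
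\[
\kappa_k=\kappa_k(J)=\frac12\int_\R J(s)\cos(k\pi s/2)\,ds,\qquad k\ge0,
\]
and it vanishes on their orthogonal complement. Throughout the paper we fix an arbitrary $\delta\in(0,1/2)$ and either one of the following two conditions:
\begin{itemize}
\item[(F)] $J\ge0$ and $|\int J-2|<\delta$;
\item[(C)] $\kappa_k(J)<1$ for all $k\ge0$.
\end{itemize}
Data are \emph{admissible} if $J$ satisfies this condition, $J$ is supported in $(-\delta,\delta)$, and $|b_\pm-\frac12|<\delta$. Under (F) the interaction is ferromagnetic and $\beta$ is close to the mean field critical value $2$. Under (C) the free energy
\[
\int_\Lambda\big\{\rho\log\rho+(1-\rho)\log(1-\rho)\big\}\,du-\<\rho,\jn\star\rho\>
\]
is strictly convex, its Hessian being at least $4(1-\sup_k\kappa_k)>0$.

\subsection{The hydrodynamic equation}
Equation \eqref{hyd} defines a continuous semiflow $(S_t)_{t\ge0}$ on $\mc F$, see Section \ref{sec3}. A solution is \emph{complete} if it is defined for all $t\in\R$; solutions of \eqref{hyd} always take values in $\mc F$. An \emph{attractor} of a semiflow is a compact invariant set which attracts one of its neighborhoods uniformly. Its \emph{basin} is the set of points whose orbit converges to it. The basin is open, and its compact subsets are attracted uniformly.

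A vector field $X$ on the unit sphere $\Sp^r\subset\R^{r+1}$ is \emph{odd} if $X(-\omega)=-X(\omega)$. The flow of a vector field $Y$ is denoted by $\phi^Y_t$.

\begin{theorem}\label{th1}
Let $d,r\ge1$ and let $X$ be an odd $C^1$ vector field on $\Sp^r$. There exist admissible data such that the following holds for them, and for all data close enough to them in $C^2(\R)\times\R^2$.
\begin{itemize}
\item[(i)] There are $c>0$, a vector field $Y$ on $\Sp^r$ with $\|Y-X\|_{C^1}<\delta$, and a $C^1$ embedding $\iota:\Sp^r\to H^1(\Lambda)$ with values in $\mc F$, such that $S_t\circ\iota=\iota\circ\phi^Y_{ct}$ for all $t\ge0$.
\item[(ii)] The set $\Sigma=\iota(\Sp^r)$ is an attractor. There is a stationary solution $\bar\rho\notin\Sigma$ such that every solution converges either to $\Sigma$ or to $\bar\rho$.
\item[(iii)] Some complete solution tends to $\bar\rho$ as $t\to-\infty$ and to $\Sigma$ as $t\to+\infty$.
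\end{itemize}
\end{theorem}

\subsection{The stationary state}
We say that $\mu_N$ \emph{concentrates exponentially} on a compact set $\mc A\subset\mc F$ if, for each neighborhood $O$ of $\mc A$,
\[
\limsup_{N\to\infty}\frac1{N^d}\log\mu_N\big[\pi^N\notin O\big]<0.
\]

\begin{theorem}\label{th2}
Consider data for which (i)--(iii) hold. Let $A\subset\Sp^r$ be an attractor of $Y$ with dense basin, for instance $A=\Sp^r$. Then $\mu_N$ concentrates exponentially on $\iota(A)$.
\end{theorem}

The case of the circle gives the failure of hydrostatics, together with the exact limit.

\begin{corollary}\label{cor1}
In each dimension there is an open set of data, containing admissible ones, with the following properties. Equation \eqref{hyd} has exactly one stationary solution $\bar\rho$. It has a nonconstant periodic solution $\rho^{\mathrm{per}}$, and $\mu_N$ concentrates exponentially on its orbit, which does not contain $\bar\rho$. For every $T>0$, the stationary process $(\pi^N_t)_{t\le T}$ converges in law in $D([0,T],\mc F)$ to $(\rho^{\mathrm{per}}_{t+U})_{t\le T}$, where $U$ is uniformly distributed over one period.
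\end{corollary}

By the continuity equation, the current $\mathbf J(\rho^{\mathrm{per}}_t)$ is not constant in time either.

\begin{corollary}\label{cor2}
Let $Z$ be a smooth vector field on a closed connected manifold $\mc M$. In each dimension there are admissible data for which $\mu_N$ concentrates exponentially on an attractor made of two disjoint $C^1$ copies of $\mc M$. On each copy, up to a constant change of the time unit, the hydrodynamic flow is generated by a vector field $\delta$-close to $Z$ in $C^1$.
\end{corollary}

If $Z$ is Anosov and $\delta$ is small, these two flows are Anosov and orbit equivalent to that of $Z$, by structural stability. The last statement shows that, under (C), such behavior is caused by the difference between the reservoirs.

\begin{proposition}\label{equal}
If $J$ satisfies (C) and $b_-=b_+=b$, then $\mu_N$ concentrates exponentially on the constant profile $b$.
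\end{proposition}

\section{The perturbed process and preliminary results}\label{sec3}

In this section the data are arbitrary.

\subsection{The perturbed equation}
Fix $T>0$ and $V\in C([0,T]\times\overline\Lambda;\R^d)$. Let $\bar b$ be the affine function of $u_1$ with boundary values $b_\pm$. A path $\rho\in C([0,T],\mc F)$ is a \emph{weak solution with field $V$} starting from $\gamma$ if, for all smooth $G$ vanishing on $\partial\Lambda$ and all $t\le T$,
\begin{equation}\label{weak}
\<\rho_t-\gamma,G\>=\int_0^t\Big\{\<\rho_s-\bar b,\Delta G\>+\big\<\sigma(\rho_s)[\nabla(\jn\star\rho_s)+V_s],\nabla G\big\>\Big\}\,ds.
\end{equation}
For $V=0$ this is the meaning of \eqref{hyd}.

\begin{lemma}\label{pde}
Each $\gamma\in\mc F$ is the initial value of a unique weak solution $S^V_t\gamma$. For $t\le T$,
\[
\|S^V_t\gamma-S^V_t\gamma'\|\le C\|\gamma-\gamma'\|,\qquad
\|S^V_t\gamma-S^V_t\gamma'\|_{-1}\le C\|\gamma-\gamma'\|_{-1}.
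\]
For $V=0$ the solutions are classical at positive times. The set $\mc F_1=S_1\mc F$ is bounded in $C^2(\overline\Lambda)$, and its elements are uniformly bounded away from $0$ and $1$.
\end{lemma}

\begin{proof}
Existence will be obtained in the proof of Proposition \ref{conc}. Testing \eqref{weak} with the eigenfunctions of the Dirichlet Laplacian gives
\[
\rho_t-\bar b=e^{t\Delta}(\gamma-\bar b)-\int_0^te^{(t-s)\Delta}\nabla\cdot\big\{\sigma(\rho_s)[\nabla(\jn\star\rho_s)+V_s]\big\}\,ds.
\]
The expression in braces is a Lipschitz function of $\rho_s\in\mc F$ for the $L^2$ norm, and $e^{t\Delta}:H^{-1}\to L^2$ has norm at most $Ct^{-1/2}$. The singular Gronwall lemma bounds the $L^2$ distance between two solutions both by $C\|\gamma-\gamma'\|$ and by $Ct^{-1/2}\|\gamma-\gamma'\|_{-1}$. Inserting the latter bound in the formula gives the estimate in $H^{-1}$.

Let $V=0$. The expression in braces is bounded, so $\rho$ is H\"older continuous up to the boundary at positive times, uniformly in $\gamma$. Schauder estimates \cite{lsu} then give uniform bounds in $C^{1+\alpha}$ and in $C^{2+\alpha}$. Each of $\rho$ and $1-\rho$ is a nonnegative solution of a linear parabolic equation with bounded coefficients and positive boundary values. Both are positive by the strong maximum principle, and $\mc F_1$ is compact in $C(\overline\Lambda)$.
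\end{proof}

\subsection{An exponential estimate}
Let $\Pb^V_\eta$ be the law of the process in which the exchange rate across $(x,x+e_i)$ is multiplied by $\exp\{N^{-1}[\eta(x)-\eta(x+e_i)]V_i(t,x/N)\}$. By Taylor's formula, the new rate is
\begin{equation}\label{rate}
N^2+N[\eta(x)-\eta(x+e_i)]\big[\partial_i(\jn\star\pi^N)+V_i\big](x/N)+O(1).
\end{equation}

If the rates $c_\alpha$ of a finite jump process are multiplied by positive factors $\theta_\alpha$, the second moment of the Radon--Nikodym derivative is at most $\exp\int_0^T\sup_\eta\sum_\alpha c_\alpha(\theta_\alpha-1)^2dt$. Indeed, its square is the derivative corresponding to the factors $\theta_\alpha^2$, multiplied by $\exp\int_0^T\sum_\alpha c_\alpha(\theta_\alpha-1)^2dt$. By the Schwarz inequality, uniformly in $\eta$ and in the event $B$,
\begin{equation}\label{girs}
\Pb^V_\eta[B]^2\le\Pb_\eta[B]\,\exp\Big\{N^d\Big(\int_0^T\|V_t\|^2dt+o(1)\Big)\Big\}.
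\end{equation}
In the same way $\Pb^V_\eta[B]^2\le e^{CN^d}\Pb^{\mathrm{sym}}_\eta[B]$, where $\Pb^{\mathrm{sym}}_\eta$ refers to the boundary driven symmetric exclusion process, that is to $J=0$ and $V=0$.

Let $\Xi^N_{i,t}$ be the step function with values $[\eta_t(x)-\eta_t(x+e_i)]^2$. Let $\pi^{N,\ve}_t(u)$ be the average of $\pi^N_t$ over the part of $\Lambda$ in the box of center $u$ and side $2\ve$. We use the superexponential estimate of \cite{kov}, proved with reservoirs in \cite{blm} for $d=1$ and in \cite{flm} for $d\ge2$. It states that, for all continuous $G$, all $a>0$ and all sequences $\eta^N$,
\begin{equation}\label{super}
\limsup_{\ve\to0}\limsup_{N\to\infty}\frac1{N^d}\log\Pb^{\mathrm{sym}}_{\eta^N}\Big[\Big|\int_0^T\big\<\Xi^N_{i,t}-\sigma(\pi^{N,\ve}_t),G_t\big\>dt\Big|>a\Big]=-\infty.
\end{equation}
By the comparison above, \eqref{super} also holds for $\Pb^V_{\eta^N}$. We deduce a version of the hydrodynamic limit of \cite{mo,m} which is uniform in the initial configuration.

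\begin{proposition}\label{conc}
For every $a>0$ there is $c>0$ such that, for $N$ large,
\[
\sup_\eta\Pb^V_\eta\Big[\sup_{t\le T}\|\pi^N_t-S^V_t\pi^N_0\|_{-1}>a\Big]\le e^{-cN^d}.
\]
\end{proposition}

\begin{proof}
Along a subsequence, let $\pi^N(\eta^N)\to\gamma$ and let $B_N$ be events such that $\Pb^V_{\eta^N}[B_N]\ge e^{-o(N^d)}$. We claim that, conditionally on $B_N$, the paths $\pi^N$ are tight and their limit points are weak solutions starting from $\gamma$. Note that exponentially unlikely events remain unlikely under this conditioning.

Let $G$ be smooth and vanish on $\partial\Lambda$, and set $G_N(x)=G(\frac{x_1}{N+1},\frac{x_2}N,\dots,\frac{x_d}N)$. On linear functions of $\eta$, the reservoirs act as additional sites at $x_1=\pm(N+1)$ with occupation $b_\pm$, and $G_N$ vanishes there. By \eqref{rate} and summation by parts, the drift of $N^{-d}\sum_xG_N(x)\eta_t(x)$ is
\[
\<\pi^N_t-\bar b,\Delta G\>+\sum_i\big\<\Xi^N_{i,t}\,[\partial_i(\jn\star\pi^N_t)+V_i],\partial_iG\big\>+o(1).
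\]
The associated martingale has jumps $O(N^{-d-1})$ at total rate $O(N^{d+2})$. By the exponential martingale inequality, its supremum exceeds a given positive number with probability at most $e^{-cN^d}$. It thus vanishes under the conditioned law. Since the drift is bounded, $\pi^N$ is tight and its limit points $\rho$ are continuous.

Take joint limits with the bounded functions $\Xi^N_i$, in the weak topology of $L^2([0,T]\times\Lambda)$. By \eqref{super} the limit of $\Xi^N_i$ is $\sigma(\rho)$. Moreover $\nabla(\jn\star\pi^N)$ converges uniformly. Hence $\rho$ satisfies \eqref{weak}, which proves the claim.

Taking for $B_N$ the whole space gives the existence in Lemma \ref{pde}. If the proposition were false, we could take for $B_N$ the events in its statement, and the claim would contradict Lemma \ref{pde}.
\end{proof}

\subsection{Invariant manifolds and attractors}
We need the center manifold theorem in two settings. In the first, $H_1=H$ is a Euclidean space and $\mc L$ is a matrix. In the second, $H=L^2(0,\pi)$, $H_1=H^1_0(0,\pi)$, and $\mc L$ is the Dirichlet Laplacian plus a bounded operator. In both we assume that, with $E=\ker\mc L$,
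\begin{equation}\label{gap}
E^\perp\text{ is invariant under }\mc L,\qquad\<w,\mc Lw\>\le-c\|w\|^2\ \text{ on }E^\perp,\quad c>0.
\end{equation}
Let $P$ be the orthogonal projection on $E$. Closed balls centered at the origin are denoted by $B_R$.

\begin{lemma}\label{cm}
Let $\mc N_0:H_1\to H$ be a continuous polynomial map and let $R,\nu>0$. There are $R'>R+\nu$ and $\ve_0>0$ with the following property. Let $\ve<\ve_0$, and let $\mc N$ be $\ve_0$-close to $\mc N_0$ in $C^1$ on the ball $B_{R'}$ of $H_1$. Then there is a map $\ms h:E\to E^\perp\cap H_1$ with $\|\ms h\|_{C^1}<\nu$ such that:
\begin{itemize}
\item[(a)] the field $f(\xi)=P\mc N(\xi+\ms h(\xi))$ is $\nu$-close to $P\mc N_0$ in $C^1$ on $B_R\subset E$;
\item[(b)] if $\xi$ solves $\dot\xi=f(\xi)$ in $B_R$, then $w=\xi+\ms h(\xi)$ solves $\dot w=\ve^{-2}\mc Lw+\mc N(w)$;
\item[(c)] every complete solution $w$ with $\sup_t\|w\|_{H_1}\le R$ is of this form.
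\end{itemize}
\end{lemma}

\begin{proof}
Cut off $\mc N$ smoothly outside a large ball and rescale time. The equation becomes $\dot w=\mc Lw+\ve^2\widehat{\mc N}(w)$, with a nonlinearity of global $C^1$ norm $O(\ve^2)$. The global center manifold theorem (\cite[Chapter 6]{he}, \cite{vi}) gives an invariant $C^1$ graph over $E$ containing all bounded complete solutions, with $\|\ms h\|_{C^1}=O(\ve^2)$. The three statements follow.
\end{proof}

We also use the persistence of normally attracting manifolds \cite{fe,hps}. Suppose that a smooth vector field has a closed invariant manifold whose normal directions are contracted exponentially, and faster than the tangent ones. Then every $C^1$ close vector field has an invariant $C^1$ manifold which is $C^1$ close to it. This manifold is an attractor, and its basin contains a fixed neighborhood of the original one.

\begin{lemma}\label{attr}
A compact invariant set $\mc A$ of a continuous semiflow on a compact metric space is an attractor if and only if it has a closed neighborhood $O$ such that every solution $(-\infty,0]\to O$ lies in $\mc A$. In particular, an attractor of the restriction of the semiflow to an attractor is an attractor.
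\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume it holds. Suppose that orbits starting arbitrarily close to $\mc A$ reach a fixed small distance from $\mc A$. The first times at which they do so tend to infinity. Shifting these times to zero and taking a limit, we find a solution $(-\infty,0]\to O$ which ends outside $\mc A$, a contradiction. So the orbits issued from some neighborhood of $\mc A$ remain in $O$. If they did not converge uniformly to $\mc A$, the same limit would give the same contradiction.
\end{proof}

\section{Reduction of the hydrodynamic equation}\label{sec4}

\subsection{Realizable vector fields}
A polynomial vector field $f$ on a finite dimensional space is \emph{dissipative} if, for some scalar product and some $R_0$, one has $\<\xi,f(\xi)\><0$ whenever $|\xi|\ge R_0$.

\begin{definition}\label{real}
A dissipative field $f$ is \emph{realizable} if for all $R>R_0$ and $\nu>0$ there are admissible data with the following property. For these data and for all sufficiently close ones, there exist $c>0$, a field $\tilde f$ with $\|\tilde f-f\|_{C^1(B_R)}<\nu$, and a $C^1$ embedding $\iota:B_R\to H^1(\Lambda)$, such that the complete solutions of \eqref{hyd} are exactly the curves $t\mapsto\iota(\xi(ct))$, where $\xi$ is a complete solution of $\dot\xi=\tilde f(\xi)$ in $B_R$.
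\end{definition}

If $\tilde f$ is close enough to $f$ on a compact set, its complete solutions in that set lie in $B_{R_0}$. So it is enough to check the definition for arbitrarily large $R$, and the choice of the scalar product is irrelevant. This gives two rules.
\begin{itemize}
\item[(R1)] Realizability is preserved by linear changes of variables and by multiplication by positive constants.
\item[(R2)] Let $f_n\to f$ in $C^1_{\mathrm{loc}}$, all these fields being dissipative with the same scalar product and the same $R_0$. If the $f_n$ are realizable, so is $f$.
\end{itemize}
A homogeneous cubic field $\mc C$ is \emph{coercive} if $\<\xi,\mc C(\xi)\><0$ for $\xi\ne0$. For sums of a linear and a homogeneous cubic field, the uniformity in (R2) holds for large $n$ as soon as the cubic part of the limit is coercive.

\subsection{An entropy identity}
The lattice plays no role until Section \ref{sec7}, and $x$ now denotes $\pi(u_1+1)/2\in(0,\pi)$. We multiply the other coordinates by $\pi/2$ and time by $\pi^2/4$, and set $m=2\rho-1$. Equation \eqref{hyd} becomes
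\begin{equation}\label{eqm}
\partial_tm=\Delta m-\nabla\cdot\big\{(1-m^2)\nabla Km\big\}.
\end{equation}
The operator $K$ averages over the transverse variables and multiplies $\cos kx$ by $\kappa_k$. A prime denotes $\partial_x$. The function $(Km)'$ vanishes at $0$ and $\pi$, and $\|Km\|_{C^2}\le C\|J\|_{C^2}\|m\|$. By expansion in cosines, the form
\[
q_K(f,g)=\int\nabla f\cdot\nabla(g-Kg)
\]
is symmetric on $H^1$ and satisfies
\begin{equation}\label{qpos}
q_K(f,f)\ge\Big(1-\sup_{k\ge1}\kappa_k\Big)\|\nabla f\|^2 .
\end{equation}

Let $s(m)=\int_0^m\artanh v\,dv$, so that $m^2/2\le s(m)\le m^2$. Let $m$ be a complete solution, and let $\psi$ be a smooth time independent function equal to $\artanh m$ on the boundary. Set $\mc E(m)=\int\{s(m)-\psi m\}$. By Lemma \ref{pde} we may multiply \eqref{eqm} by $\artanh m-\psi$ and integrate by parts. This gives
\begin{equation}\label{ent}
\frac d{dt}\mc E(m)=-\int\frac{m^2|\nabla m|^2}{1-m^2}-q_K(m-\psi,m)+\int m^2\,\nabla\psi\cdot\nabla Km .
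\end{equation}

\subsection{The amplitude equation}
Let $I$ be a finite set of positive even integers, and let $J$ be an interaction with
\begin{equation}\label{crit}
\kappa_k=1\quad\text{for }k\in I,\qquad\kappa_k<1\quad\text{for all other }k\ge1 .
\end{equation}
For $j>0$ define
\begin{equation}\label{m0}
m_0(x)=\frac{4j}\pi\sum_{p\text{ odd}}\frac{\cos px}{p^2(1-\kappa_p)} .
\end{equation}
Then $m_0-Km_0=j(\frac\pi2-x)$. Hence $m_0$ is smooth on $[0,\pi]$, and
\begin{equation}\label{m0b}
(Km_0)'=m_0'+j,\qquad m_0(\pi-x)=-m_0(x).
\end{equation}
It is a stationary solution, with current $j$, of \eqref{eqm} linearized at $m=0$.

For a function $f$ on $(0,\pi)$ and $n\in\mathbb Z$, put
\[
g_n(f)=\frac2\pi\int_0^\pi f^2\cos nx\,dx,\qquad h_n(f)=\frac2\pi\int_0^\pi f\sin nx\,dx .
\]
To $z\in\R^I$ we associate $w_z=\sum_{k\in I}z_k(\cos kx-1)$. For $k,l\in I$ let
\[
\ms M_{lk}=\delta_{lk}+2,\qquad\ms D_{lk}=l^2\delta_{lk},\qquad\ms N_l(z)=\frac2{3\pi}\int_0^\pi w_z^3\cos lx\,dx .
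\]
For a matrix $\ms A$, consider the vector field
\begin{equation}\label{amp}
F_{\ms A}(z)=-\ms M^{-1}\ms D\big[\ms Az+\ms N(z)\big].
\end{equation}
Its cubic part is coercive for the scalar product defined by $\ms M$, because $z\cdot\ms D\ms N(z)=\frac2\pi\int w_z^2(w_z')^2$.

\begin{proposition}\label{red}
Let $J$ satisfy \eqref{crit} and let $j>0$. Let $J^1$ be an interaction such that $(J-\ve^2J^1,\frac12,\frac12)$ is admissible for all small $\ve>0$, and set $a_l=\kappa_l(J^1)$. Then $F_{\ms A}$ is realizable for
\begin{equation}\label{A}
\ms A_{lk}=a_l\delta_{lk}+\tfrac12(g_{l+k}+g_{l-k})-g_l-\frac jl\,\big(h_{l+k}+h_{l-k}-2h_l\big),
\end{equation}
where $g_n=g_n(m_0)$ and $h_n=h_n(m_0)$.
\end{proposition}

\begin{proof}
Consider any interaction within $\ve^3$ of $J-\ve^2J^1$ in $C^2$, and any boundary values for $m$ within $\ve^4$ of those of $\ve m_0$. For small $\ve$, these data form a neighborhood of admissible data. Let $K$ and $A$ be the operators of $J$ and $J^1$. The operator in the equation is then $K_\ve=K-\ve^2A_\ve$, where $A_\ve\to A$ in norm from $L^2$ to $C^2$. Let $m$ be a complete solution. The constants below depend neither on $\ve$ nor on $m$.

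\smallskip
\emph{Step 1: $\|m\|\le C\ve$ at all times.} We use \eqref{ent} for $K_\ve$, with $\psi=\ve m_0+\ell$ and $\ell$ affine in $x$. Since $\artanh v=v+O(v^3)$, we have $\ell=O(\ve^3)$, and $m-\psi=O(\ve^3)$ on the boundary. The form $q_K$ is nonnegative by \eqref{qpos}. Together with \eqref{m0b}, this gives
\begin{align*}
q_K(m-\psi,m)\ge q_K(m-\psi,\psi)&=(\ell'-\ve j)\int(m-\psi)'+\int(m-\psi)(K\ell)''\\
&\ge-C\big(\ve^4+\ve^3\|m\|\big).
\end{align*}
Replacing $K$ by $K_\ve$ changes the left side by $-\ve^2\int(m-\psi)(A_\ve m)''$, which is $O(\ve^2\|m\|^2+\ve^3\|m\|)$. The last term of \eqref{ent} is $O(\ve\|m\|^3)$. Finally $m^2=O(\ve^2)$ on the boundary, so the Poincar\'e inequality for $m^2$ yields
\[
\|m\|^4\le C\int m^2|\nabla m|^2+C\ve^4 .
\]
By Young's inequality we conclude that
\[
\frac d{dt}\mc E(m)\le-c\|m\|^4+C\ve^4,\qquad\tfrac14\|m\|^2-C\ve^2\le\mc E(m)\le2\|m\|^2+C\ve^2 .
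\]
So there is $C_1$ such that $\frac d{dt}\mc E\le-\ve^4$ whenever $\mc E\ge C_1\ve^2$. Since $\mc E(m)$ stays bounded as $t\to-\infty$, it never exceeds $C_1\ve^2$.

\smallskip
\emph{Step 2: $m$ depends only on $t$ and $x$.} A transverse translate $\tilde m$ of $m$ is a complete solution with $K_\ve\tilde m=K_\ve m$. By Step 1, $|\nabla K_\ve m|\le C\ve$. The difference $v=m-\tilde m$ vanishes on the boundary, so
\[
\tfrac12\tfrac d{dt}\|v\|^2\le-\|\nabla v\|^2+C\ve\|v\|\,\|\nabla v\|\le-\tfrac12\|v\|^2 .
\]
Being bounded as $t\to-\infty$, it is zero.

\smallskip
\emph{Step 3: a bound in $H^1$.} Write $m=\ve(m_\ve+w)$, where $m_\ve-m_0$ is affine and $O(\ve^3)$, and $w\in H^1_0(0,\pi)$. Then
\begin{equation}\label{eqw}
\partial_tw=\mc Lw+\ve^2\mc N_\ve(w),\qquad\mc Lw=(w-Kw)'',
\end{equation}
where
\[
\mc N_\ve(w)=\ve^{-2}(m_\ve-Km_\ve)''+\big(A_\ve(m_\ve+w)\big)''+\big\{(m_\ve+w)^2\big(K_\ve(m_\ve+w)\big)'\big\}' .
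\]
The first term of $\mc N_\ve$ is $O(\ve)$. From $\|w\|\le C$ and $|m|\le1$ we get $\|\partial_tw-w''\|\le C+C\ve\|w'\|$. Therefore
\[
\tfrac d{dt}\|w'\|^2\le-\|w''\|^2+\|\partial_tw-w''\|^2\le-\tfrac12\|w'\|^2+C .
\]
By Lemma \ref{pde}, $\|w'\|$ is bounded in time. It is thus bounded by a constant independent of $\ve$.

\smallskip
\emph{Step 4: the center manifold.} With Dirichlet conditions, $\mc L$ is self-adjoint and has compact resolvent. If $\hat w_k$ are the cosine coefficients of $w$, then $-\<w,\mc Lw\>=\frac\pi2\sum_{k\ge1}k^2(1-\kappa_k)\hat w_k^2$. Since the elements of $I$ are even, the kernel is $E=\{w_z:z\in\R^I\}$, and \eqref{gap} holds. The maps $\mc N_\ve:H^1_0\to L^2$ converge in $C^1$ on bounded sets to
\[
\mc N_0(w)=\big(A(m_0+w)\big)''+\big\{(m_0+w)^2\big(K(m_0+w)\big)'\big\}' .
\]
Apply Lemma \ref{cm} to \eqref{eqw} in the time $\ve^2t$, with $R$ larger than the bound of Step 3. Every complete solution of \eqref{hyd} comes from a complete solution of the reduced equation in $B_R$. The converse holds as well, because such a solution gives $|m|\le C\ve<1$. It remains to identify $P\mc N_0$ on $E$.

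For $w\in E$ we have $(Kw)'=w'$. By \eqref{m0b},
\[
\mc N_0(w)=\big\{A(m_0+w)+\tfrac13(m_0+w)^3\big\}''+j\big\{(m_0+w)^2\big\}' .
\]
The elements of $E$ are symmetric about $\pi/2$, while $m_0$ is antisymmetric. Only the symmetric part of $\mc N_0(w)$ contributes to the projection, and it equals
\[
\big\{Aw+m_0^2w+\tfrac13w^3\big\}''+2j(m_0w)' .
\]
The function $\cos lx-1$ vanishes at $0$ and $\pi$ together with its derivative. Hence
\[
\<\mc N_0(w),\cos lx-1\>=-l^2\!\int\big\{Aw+m_0^2w+\tfrac13w^3\big\}\cos lx+2jl\!\int m_0w\sin lx .
\]
For $w=w_z$ the right side is $-\frac\pi2l^2[\ms Az+\ms N(z)]_l$. The Gram matrix of the functions $\cos lx-1$ is $\frac\pi2\ms M$, so $P\mc N_0$ is $F_{\ms A}$ in the coordinates $z$.
\end{proof}

\section{Construction of the interaction}\label{sec5}

Given integers $n_1\ge2$ and $M\ge2^{n_1+2}$, let
\[
I_0=\{2(M+2^i):1\le i\le n_1\}\subset(2M,5M/2].
\]
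For $k,l\in I_0$, the numbers $l$, $l+k$ (with $k\le l$) and $l-k$ (with $k<l$) are pairwise distinct positive even integers. Let $\mc D$ be their set. A relation $k_1+k_2=k_3+k_4$ in $I_0$ forces $\{k_1,k_2\}=\{k_3,k_4\}$, and no element of $I_0$ is a sum of two or three elements of $I_0$. Expanding $w_z^3$, we find for $I=I_0$
\begin{equation}\label{N}
\ms N_l(z)=\Big\{\tfrac12|z|^2-\tfrac14z_l^2+\Big(\sum_kz_k\Big)^2\Big\}z_l,\qquad\text{so that}\quad z\cdot\ms N(z)\ge\tfrac14|z|^4 .
\end{equation}
Replacing $I_0$ by an integer multiple $LI_0$ leaves $\ms M$ and $\ms N$ unchanged and multiplies $\ms D$ by $L^2$. By (R1), this does not affect the realizability of $F_{\ms A}$.

\begin{proposition}\label{lin}
Let $I=I_0$, and let $\ms G$ be a symmetric matrix with positive off-diagonal entries. Then $F_{\ms A}$ is realizable for every matrix $\ms A$, symmetric or not, in a neighborhood of $\ms G$.
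\end{proposition}

We will adjust $\ms A$ through $m_0$. By \eqref{m0}, the cosine coefficients of $m_0$ must be nonnegative. The first lemma shows that this does not restrict the numbers $h_n$.

\begin{lemma}\label{mom}
There is a finite set of positive odd integers $p$, and continuous functions $\alpha_p:\R^{\mc D}\to[0,\infty)$ with $\alpha_p(h)\le C|h|$, such that $f_h=\sum_p\alpha_p(h)\cos px$ satisfies $h_n(f_h)=h_n$ for all $n\in\mc D$.
\end{lemma}

\begin{proof}
We claim that the convex cone generated by the vectors $(h_n(\cos px))_{n\in\mc D}$, $p$ odd, is the whole space. Otherwise it lies in a half-space. There is then a function $F=\sum_{n\in\mc D}c_n\sin nx\ne0$ whose cosine coefficients of odd index are nonnegative. Those of even index vanish, since $F$ is antisymmetric about $\pi/2$. The cosine series of $F$ converges absolutely, and the sum of its coefficients is $F(0)=0$. Hence $F=0$, a contradiction.

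Now write each basis vector of $\R^{\mc D}$, and its opposite, as a finite nonnegative combination of the generators. Decomposing each $h_n$ into its positive and negative parts gives the functions $\alpha_p$.
\end{proof}

For an even function $\varphi$ we write $\hat\varphi(k)=\int\varphi(s)\cos(k\pi s/2)\,ds$.

\begin{lemma}\label{ker}
Let $\mc T$ be a finite set of positive integers. For every large integer $L$ there is an interaction $J^0$, supported in $(-\delta,\delta)$ and satisfying (F), such that $J^0(0)>0$, $\kappa_k(J^0)=1$ for $k\in L\mc T$, and $\kappa_k(J^0)<1$ for all other $k\ge1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth even probability density supported in $(-\delta,\delta)$, with $\varphi(0)>0$. Choose $\lambda<1$ such that $\sup_{k\ge1}|\hat\varphi(k)|<\lambda$ and $2/\lambda<2+\delta$. Put
\[
\Pi(t)=1-\lambda+\lambda\sum_{|n|<n_0}\Big(1-\frac{|n|}{n_0}\Big)e^{int}+\frac{2\lambda}{n_0}\sum_{n\in\mc T}n\cos nt .
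\]
The first sum is the Fej\'er kernel, so $\Pi>0$ if $n_0$ is large. The Fourier coefficients of $\Pi$ satisfy $c_0=1$, $c_n=\lambda$ for $|n|\in\mc T$, and $0\le c_n\le\lambda(1-1/n_0)$ otherwise.

The function $\varphi_L(s)=\varphi(s)\Pi(L\pi s/2)$ has $\hat\varphi_L(k)=\sum_nc_n\hat\varphi(k-Ln)$. As $L\to\infty$, all terms tend to zero uniformly in $k$, except the one with $n$ closest to $k/L$. Thus $\hat\varphi_L(0)\to1$ and $\hat\varphi_L(Ln)\to\lambda$ for $n\in\mc T$, while the values at all other $k\ge1$ stay below a constant smaller than $\lambda$. We can make $\hat\varphi_L=\lambda$ on $L\mc T$ by changing the coefficients $c_{\pm n}$, $n\in\mc T$, by $o(1)$, since the matrix of this linear system tends to the identity. The other properties are preserved, and $J^0=2\varphi_L/\lambda$ is the required interaction.
\end{proof}

Cosines are linearly independent on every interval. Hence, for any finite set of indices, there are interactions $\chi_k$, supported as close to the origin as we wish, with $\kappa_l(\chi_k)=\delta_{lk}$ for $k,l$ in this set. We call them a \emph{dual family}.

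\begin{proof}[Proof of Proposition \ref{lin} under (F)]
Define $g^*\in(0,\infty)^{\mc D}$ by $g^*_l=g^*_{2l}=1$ for $l\in I_0$, and $g^*_{l\pm k}=\ms G_{lk}+1$ for $k<l$. Let $\mathfrak B$ be the closed ball of center $(g^*,0)$ and radius $\varrho$ in $\R^{\mc D}\times\R^{\mc D}$. For $\varrho$ small and $(g,h)\in\mathfrak B$, set
\[
f_{g,h}=f_h+\sum_{n\in\mc D}\sqrt{g_n}\,\big[\cos p_nx+\cos(p_n+n)x\big].
\]
If the odd integers $p_n$ are large and far apart, then $g_n(f_{g,h})=g_n+g_n(f_h)=g_n+O(\varrho^2)$ for $n\in\mc D$. Moreover $h_n(f_{g,h})\to h_n$ as they tend to infinity. We fix $\varrho$, and then the $p_n$, so that
\begin{equation}\label{appr}
\big|\big(g_n(f_{g,h}),h_n(f_{g,h})\big)_{n\in\mc D}-(g,h)\big|\le\varrho/4\quad\text{on }\mathfrak B .
\end{equation}
Write $f_{g,h}=\sum_{p\in\mc O}\alpha_p\cos px$. The finite set $\mc O$ of odd integers is fixed, and the $\alpha_p\ge0$ are continuous in $(g,h)$.

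Take $J^0$ from Lemma \ref{ker}, with $\mc T=I_0\cup\mc O$ and $L$ odd. Take a dual family for $L\mc T$ supported in $\{J^0>0\}$, and set
\[
J=J^0-\sum_{p\in\mc O}\frac{4j}{\pi L^2p^2(\alpha_p+\sqrt j)}\,\chi_{Lp} .
\]
As $j\to0$, $J$ tends to $J^0$ uniformly on $\mathfrak B$. So for small $j$ it satisfies (F) and is positive on the supports of the $\chi_k$. It also satisfies \eqref{crit} with $I=LI_0$, and the numbers $1-\kappa_k$ with $k\ge1$, $k\notin L\mc T$, are bounded below independently of $j$. By \eqref{m0},
\[
m_0(x)=f_{g,h}(Lx)+O(\sqrt j)
\]
uniformly in $x$ and on $\mathfrak B$.

For $n$ even and $p$ odd, $\int_0^\pi\cos px\sin nx\,dx=2n/(n^2-p^2)$. Hence $h_{Ln}(f(L\,\cdot))=h_n(f)/L$ for $f=f_{g,h}$, while $g_{Ln}(f(L\,\cdot))=g_n(f)$. By \eqref{appr} we can fix $j>0$ such that the continuous map
\[
(g,h)\longmapsto\big(g_{Ln}(m_0),\,L\,h_{Ln}(m_0)\big)_{n\in\mc D}
\]
is within $\varrho/2$ of the identity on $\mathfrak B$. By Brouwer's theorem, its image contains every point $(g^*,\tilde h)$ with $|\tilde h|\le\varrho/2$. Choose $\tilde h_l=0$ for $l\in I_0$. If we keep $I_0$ as the index set, \eqref{A} reads, for $k<l$,
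\[
\ms A_{lk}=\ms G_{lk}-\frac j{L^2l}\big(\tilde h_{l+k}+\tilde h_{l-k}\big),\qquad
\ms A_{kl}=\ms G_{kl}-\frac j{L^2k}\big(\tilde h_{l+k}-\tilde h_{l-k}\big).
\]
The indices $l\pm k$ are all distinct, so every small perturbation of the off-diagonal entries of $\ms G$ is obtained. The diagonal entries can be given any value through $J^1=\sum_{l\in LI_0}a_l\chi_l$. Since $J-\ve^2J^1$ satisfies (F) for small $\ve$, Proposition \ref{red} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin} under (C)]
Here every matrix $\ms A^*$ can be reached. Choose $h\in\R^{\mc D}$ such that $h_l=0$ and $h_{l+k}+h_{l-k}=-l\ms A^*_{lk}$ for all $k,l\in I_0$, with the convention $h_{-n}=-h_n$. Let $f_h=\sum\alpha_p\cos px$ be given by Lemma \ref{mom}, and put $\alpha_p=0$ for the remaining odd $p$. For a large integer $j$, we prescribe $\kappa_k$ for $0\le k\le j^2$ as follows: $\kappa_k=1$ on $I_0$, $\kappa_k=0$ for the other even $k$, and
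\[
\kappa_p=1-\frac{4j}{\pi(p^2\alpha_p+1/j)}\qquad\text{for $p$ odd}.
\]

There is an interaction $J$ supported in $(-\delta,\delta)$ with these values and with $\kappa_k\le0$ for $k>j^2$. Indeed, take a smooth even $\varphi$ with small support and $\hat\varphi(k)\ne0$ for $k\le j^2$. For a polynomial $Q$, the function $J=Q(-4\pi^{-2}\partial_s^2)(\varphi*\varphi)$ has $\kappa_k=\frac12Q(k^2)\hat\varphi(k)^2$. It suffices to take for $Q(t)$ the Lagrange interpolation polynomial minus a large multiple of $\prod_{k=0}^{j^2}(t-k^2)$.

This $J$ satisfies \eqref{crit}, and \eqref{m0} gives $m_0=f_h+O(1/j)$. Let $J^1$ be the sum of a dual family for $I_0$. Then $a_l=1$ on $I_0$, so $J-\ve^2J^1$ satisfies (C) for small $\ve$. By Proposition \ref{red}, $F_{\ms A}$ is realizable for a matrix $\ms A=j\ms A^*+O(1)$. Since $F_{\ms A/j}(z)=j^{-3/2}F_{\ms A}(\sqrt j\,z)$, the field $F_{\ms A/j}$ is realizable by (R1). Let $j\to\infty$ and use (R2).
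\end{proof}

\section{Long time behavior of the hydrodynamic equation}\label{sec6}

We now enlarge the family of realizable fields, by finite dimensional arguments, until it contains a field with the required invariant sphere.

\subsection{Cubic vector fields}

\begin{lemma}\label{slow}
Let $\mc L$ be a matrix satisfying \eqref{gap}, $\mc L_1$ any matrix, and $\mc C$ a cubic field which is coercive for the same scalar product. If $\mc L+\ve^2\mc L_1+\mc C$ is realizable for all small $\ve>0$, then the field $P(\mc L_1+\mc C)$ on $E=\ker\mc L$ is realizable.
\end{lemma}

\begin{proof}
Rescaling space by $\ve$ and time by $\ve^2$, we see that $f_\ve=\ve^{-2}\mc L+\mc L_1+\mc C$ is realizable. Since $\<w,\mc Lw\>\le0$, these fields are dissipative with a radius $R_0$ independent of $\ve$. Given $R>R_0$ and $\nu$, take $R'$ and $\ve_0$ from Lemma \ref{cm} with $\mc N_0=\mc L_1+\mc C$, and fix a small $\ve<\ve_0$. Apply Definition \ref{real} to $f_\ve$ on $B_{R'}$. We take the error smaller than $\ve_0$, and so small that the complete solutions of $\tilde f$ lie in $B_{R_0}$. Lemma \ref{cm}, with $\mc N=\tilde f-\ve^{-2}\mc L$, identifies them with the complete solutions in $B_R$ of a field $\nu$-close to $P\mc N_0$. It remains to compose the two embeddings.
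\end{proof}

\begin{proposition}\label{cubic}
Let $\Psi$ be a homogeneous polynomial of degree four on $\R^n$. There is $\alpha_0>0$ such that, for all $\alpha\in(0,\alpha_0)$ and all matrices $\ms L$, the field $\ms L\xi-|\xi|^2\xi+\alpha\nabla\Psi(\xi)$ is realizable.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $v_1,\dots,v_{n_1}\in\R^n$ satisfy
\begin{equation}\label{frame}
\sum_kv_k=0,\qquad\sum_kv_k\otimes v_k=\Id .
\end{equation}
We claim that, for every $\ms L$, the following field is realizable:
\begin{equation}\label{fr2}
\ms L\xi-\tfrac12|\xi|^2\xi+\tfrac1{16}\nabla\sum_k(v_k\cdot\xi)^4 .
\end{equation}

The map $\xi\mapsto(v_k\cdot\xi)_k$ identifies $\R^n$ isometrically with a subspace $E$ of $\R^{n_1}\simeq\R^{I_0}$ on which $\sum_kz_k=0$. Let $P$ be the Euclidean projection on $E$. Then $\ms MP=P\ms M=P$, so $P$ is also orthogonal for the scalar product defined by $\ms M$. The symmetric matrix $\ms G=\ms M-P=\ms M(\Id-P)$ has kernel $E$, and its off-diagonal entries are at least $1$.

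Let $M\to\infty$ in the definition of $I_0$. The matrices $\ms M$, $\ms G$ and the map $\ms N$ do not change, and $\ms D_M=\ms D/(4M^2)$ tends to $\Id$. Hence $\mc L_M=-\ms M^{-1}\ms D_M\ms G$ has kernel $E$ and tends to $-(\Id-P)$. For large $M$, its range $E_M$ is a complement of $E$, and the projection $P_M$ on $E$ along $E_M$ tends to $P$. Consider the scalar product which agrees with that of $\ms M$ on $E$ and on $E_M$, and makes these spaces orthogonal. It converges to the scalar product of $\ms M$. For this scalar product and $M$ large, $\mc L_M$ therefore satisfies \eqref{gap}, and $\mc C_M=-\ms M^{-1}\ms D_M\ms N$ is coercive by \eqref{N}.

Fix such an $M$. We have
\[
\mc L_M+\ve^2\ms LP+\mc C_M=\frac1{4M^2}F_{\ms A},\qquad\ms A=\ms G-\ve^2\ms D_M^{-1}\ms M\ms LP .
\]
By Proposition \ref{lin} this field is realizable for small $\ve$. By Lemma \ref{slow}, so is $\ms L+P_M\mc C_M$ on $E$. As $M\to\infty$, the latter tends to $\ms L-P\ms N$, which is \eqref{fr2} in view of \eqref{N}. The claim follows from (R2).

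\smallskip
\emph{Step 2.} Finite sums of fourth powers $(v\cdot\xi)^4$ form a convex cone, which spans the homogeneous polynomials of degree four. The polynomial $|\xi|^4$ is a positive multiple of the average of $(v\cdot\xi)^4$ over the unit sphere. So any nonzero linear functional which is nonnegative on the cone is strictly positive at $|\xi|^4$, and $|\xi|^4$ is an interior point. Thus, for some $C$,
\[
\Psi(\xi)+C|\xi|^4=\sum_k(v^0_k\cdot\xi)^4 ,
\]
and we may assume that the $v^0_k$ come in opposite pairs.

For all small $s>0$, the matrix $\Id-\sqrt s\sum_kv^0_k\otimes v^0_k$ is positive. Write it as $\sum_{i=1}^nv^1_i\otimes v^1_i$. Take the vectors $s^{1/4}v^0_k$, together with $n_2$ copies of each of the vectors $\pm v^1_i/\sqrt{2n_2}$. This family satisfies \eqref{frame}. As $n_2\to\infty$, the field \eqref{fr2} tends to
\[
\ms L\xi-\big(\tfrac12-\tfrac14sC\big)|\xi|^2\xi+\tfrac s{16}\nabla\Psi(\xi),
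\]
which is realizable by (R2). To conclude, divide by $\frac12-\frac14sC$.
\end{proof}

\subsection{Polynomials of higher degree}
Fix $q\ge1$. We use the variables $\zeta=(\zeta_0,\dots,\zeta_q)$, where $\zeta_i\in(\R^{r+1})^{\otimes(2i+1)}$, and we write $y=\zeta_0$. Given a linear map $\Theta:(\R^{r+1})^{\otimes(2q+1)}\to\R^{r+1}$ and $\lambda\ge0$, let $f_\lambda$ be the vector field
\begin{equation}\label{casc}
\begin{aligned}
\dot y&=(1-|y|^2)y+\lambda\Theta\zeta_q,\\
\dot\zeta_i&=-(1+|y|^2)\zeta_i+\tfrac1{10}\,y\otimes y\otimes\zeta_{i-1},\qquad1\le i\le q .
\end{aligned}
\end{equation}

\begin{lemma}\label{cascade}
If $\lambda\|\Theta\|\le1$, then $\zeta\cdot f_\lambda(\zeta)\le2-\frac12|\zeta|^2$, and $f_\lambda$ is realizable.
\end{lemma}

\begin{proof}
Let $\Psi_i(\xi)=\xi_i\cdot(\xi_0\otimes\xi_0\otimes\xi_{i-1})$ for $1\le i\le q$, let $\Psi_{q+1}=0$, and set $\Psi=\sum_i\Psi_i$. For small $\theta\in(0,1)$, apply Proposition \ref{cubic} with $\alpha=\theta/10$ and
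\[
(\ms L\xi)_0=\xi_0+\lambda\theta^{-q}\Theta\xi_q,\qquad(\ms L\xi)_i=-\xi_i\quad(i\ge1).
\]
Put $\xi_i=\theta^i\zeta_i$, so that $\Psi_i(\xi)=\theta^{2i-1}\Psi_i(\zeta)$. We obtain the realizable field
\begin{align*}
\dot y&=(1-|\xi|^2)y+\lambda\Theta\zeta_q+\tfrac1{10}\sum_{i=1}^q\theta^{2i}\nabla_y\Psi_i(\zeta),\\
\dot\zeta_i&=-(1+|\xi|^2)\zeta_i+\tfrac1{10}\,y\otimes y\otimes\zeta_{i-1}+\tfrac1{10}\theta^2\nabla_{\zeta_i}\Psi_{i+1}(\zeta),
\end{align*}
where $|\xi|^2=\sum_{i\ge0}\theta^{2i}|\zeta_i|^2\ge|y|^2$. It converges to $f_\lambda$ as $\theta\to0$.

In $\zeta\cdot\dot\zeta$, each $\Psi_i(\zeta)$ appears with a coefficient between $0$ and $\frac12$, by homogeneity. Moreover $\sum_i|\Psi_i(\zeta)|\le|y|^2|\zeta|^2$. Hence
\[
\zeta\cdot\dot\zeta\le|y|^2-\sum_{i\ge1}|\zeta_i|^2+|y||\zeta_q|-\tfrac12|y|^2|\zeta|^2
\le2|y|^2-\tfrac12|y|^4-\tfrac12|\zeta|^2\le2-\tfrac12|\zeta|^2 .
\]
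This bound is uniform in $\theta$, and (R2) applies.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Extend $X$ to an odd $C^1$ map of $\R^{r+1}$ and approximate it in $C^1$, near the sphere, by an odd polynomial map. Multiplying the monomials by powers of $|y|^2$, we make this polynomial homogeneous. We thus find $q$ and $\Theta$ such that the tangential part $X_0(\omega)$ of $20^{-q}\Theta\,\omega^{\otimes(2q+1)}$ satisfies $\|X_0-X\|_{C^1}<\delta/2$.

By Lemma \ref{cascade}, we can apply Definition \ref{real} to $f_\lambda$ with $R=3$ and $\nu=\lambda^2$. Let $\tilde f$ and $\tilde\iota$ be the resulting field and embedding. We show that the theorem holds when $\lambda$ is small. Note that $\tilde f=f_0+O(\lambda)$ in $C^1(B_3)$, and that $B_3$ is forward invariant under $\tilde f$.

\smallskip
\emph{The invariant sphere.} The field $f_0$ vanishes on the image of
\[
\iota_0(\omega)=\big(20^{-i}\omega^{\otimes(2i+1)}\big)_{0\le i\le q},\qquad\omega\in\Sp^r .
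\]
At these points its Jacobian is block triangular. It has the eigenvalue $0$ with multiplicity $r$, and all its other eigenvalues equal $-2$. So this sphere is normally attracting. It persists as an attractor $\tilde\Sigma=\iota_\lambda(\Sp^r)$ of $\tilde f$, with $\iota_\lambda\to\iota_0$ in $C^1$. The basin of $\tilde\Sigma$ contains a fixed neighborhood $O_1$ of $\iota_0(\Sp^r)$.

Let $\ms p(\zeta)=y/|y|$. We may choose the parametrization so that $\ms p\circ\iota_\lambda$ is the identity. The flow on $\tilde\Sigma$ is then generated by $\lambda Y$, where
\[
Y=\lambda^{-1}(D\ms p\,\tilde f)\circ\iota_\lambda .
\]
Now $D\ms p\,f_0=0$, and $\lambda^{-1}(\tilde f-f_0)$ tends to $(\Theta\zeta_q,0,\dots,0)$ in $C^1$. Thus $Y\to X_0$ in $C^1$, and (i) holds with $\iota=\tilde\iota\circ\iota_\lambda$.

\smallskip
\emph{The other complete solutions.} The origin is a hyperbolic zero of $f_0$, with $r+1$ unstable directions. So it has a fixed neighborhood $O_0$ in which the only complete solution of $\tilde f$ is a hyperbolic zero $\tilde\zeta$, also with $r+1$ unstable directions.

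Fix a small $s>0$, and let $\zeta$ be a complete solution of $\tilde f$ in $B_3$. If $\lambda$ is small, $\frac d{dt}|y|$ is bounded below by a positive constant when $s\le|y|\le1-s$, and above by a negative constant when $|y|\ge1+s$. Hence either $|y|\le s$ at all times, or $\big||y|-1\big|\le s$ at all large times. We now integrate the equations for $\zeta_1,\dots,\zeta_q$ one after the other. In the first case we get $|\zeta|\le Cs$ at all times. Then $\zeta$ stays in $O_0$, and $\zeta=\tilde\zeta$. In the second case $|\dot y|\le Cs$ at large times, and we get $|\zeta_i-20^{-i}y^{\otimes(2i+1)}|\le Cs$ at large times. Then $\zeta$ enters $O_1$.

So every complete solution other than $\tilde\zeta$ converges to $\tilde\Sigma$. Set $\bar\rho=\tilde\iota(\tilde\zeta)$. A nonconstant orbit in the unstable manifold of $\tilde\zeta$ gives (iii).

\smallskip
\emph{Conclusion.} The map $\tilde\iota$ is a homeomorphism from the compact union of the complete orbits of $\tilde f$ in $B_3$ onto the union of the complete orbits in $\mc F$. Any solution on $(-\infty,0]$ extends to a complete one. So a solution on $(-\infty,0]$ which stays close to $\Sigma$ comes from a solution of $\tilde f$ which stays close to $\tilde\Sigma$, and it lies in $\Sigma$. By Lemma \ref{attr}, $\Sigma$ is an attractor. Finally, the limit set of the orbit of any $\gamma\in\mc F$ is a union of complete orbits. If it is not $\{\bar\rho\}$, it meets the open basin of $\Sigma$, and $S_t\gamma$ converges to $\Sigma$. This proves (ii).\qed

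\section{Concentration of the stationary measure}\label{sec7}

We first give a criterion valid for arbitrary data. An attractor $\mc A\subset\mc F$ with basin $\mc B$ is \emph{accessible} if, for all $\gamma\in\mc F$ and $a>0$, there are $T$ and a continuous field $V$, vanishing near time $T$, such that $\int_0^T\|V_t\|^2dt<a$ and $S^V_T\gamma\in\mc B$.

\begin{proposition}\label{fw}
The measures $\mu_N$ concentrate exponentially on every accessible attractor.
\end{proposition}

\begin{proof}
Let $O$ and $O'$ be the closed neighborhoods of $\mc A$ of radii $2\varrho$ and $\varrho$, where $\varrho$ is so small that $O\subset\mc B$. Choose $T_0$ with $S_{T_0}O\subset O'$. By Proposition \ref{conc} and the Markov property, there is $c>0$ such that, for large $N$ and all $n\ge1$,
\begin{equation}\label{out}
\Pb_\eta\big[\pi^N_{nT_0}\notin O\big]\le ne^{-cN^d}\qquad\text{if }\pi^N(\eta)\in O .
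\end{equation}

For each $\gamma\in\mc F$, take a field $V$ as in the definition with $a=c/4$, and extend it by zero. By Lemma \ref{pde}, $S^V_T$ maps a compact neighborhood of $\gamma$ into $\mc B$. Hence $S^V_t$ maps this neighborhood into $O'$ for all large $t$. Finitely many such neighborhoods cover $\mc F$. We obtain an integer $n$ and a finite family of fields such that each $\gamma$ satisfies $S^V_{nT_0}\gamma\in O'$ for one of them. By Proposition \ref{conc}, for large $N$ each $\eta$ satisfies $\Pb^V_\eta[\pi^N_{nT_0}\in O]\ge\frac12$ for one of these fields. Then \eqref{girs} gives, for large $N$,
\begin{equation}\label{in}
\Pb_\eta\big[\pi^N_{nT_0}\in O\big]\ge e^{-cN^d/2}\qquad\text{for all }\eta .
\end{equation}
By \eqref{in}, stationarity and \eqref{out},
\begin{align*}
e^{-cN^d/2}\mu_N[\pi^N\notin O]&\le\Pb_{\mu_N}\big[\pi^N_0\notin O,\ \pi^N_{nT_0}\in O\big]\\
&=\Pb_{\mu_N}\big[\pi^N_0\in O,\ \pi^N_{nT_0}\notin O\big]\le ne^{-cN^d}.\qedhere
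\end{align*}
\end{proof}

The next lemma says that it is cheap to pass from one solution to a nearby one.

\begin{lemma}\label{jump}
For $\gamma,\gamma'\in\mc F_1$ there is a continuous field $V$, vanishing near times $0$ and $1$, such that $S^V_1\gamma=S_1\gamma'$ and $\int_0^1\|V_t\|^2dt\le C\|\gamma-\gamma'\|^2$.
\end{lemma}

\begin{proof}
Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Put $\rho_t=(1-\chi)S_t\gamma+\chi S_t\gamma'$, and define $V$ by
\[
\sigma(\rho_t)V_t=(1-\chi)\mathbf J(S_t\gamma)+\chi\mathbf J(S_t\gamma')-\mathbf J(\rho_t)-\dot\chi\,e_1\!\int_{-1}^{u_1}(S_t\gamma'-S_t\gamma)\,dv_1 .
\]
Then $\partial_t\rho+\nabla\cdot[\mathbf J(\rho)+\sigma(\rho)V]=0$, and $\rho$ has the right boundary values. The linear parts of the three currents cancel. By Lemma \ref{pde}, the right side is thus bounded in $L^2$ by $C\|\gamma-\gamma'\|$, and $\sigma(\rho_t)$ is bounded below.
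\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{attr}, $\iota(A)$ is an attractor in $\mc F$. Its basin $\mc B$ contains a dense subset of $\Sigma$. We check that it is accessible. Recall that all orbits lie in $\mc F_1$ after time $1$, and that weak and uniform convergence coincide on $\mc F_1$.

If $S_t\gamma$ converges to $\Sigma$, we follow it until it is close to a point of $\mc B\cap\Sigma$, and we use Lemma \ref{jump} to pass to the orbit of that point. Otherwise $S_t\gamma$ converges to $\bar\rho$, by (ii). It then comes arbitrarily close to the orbit in (iii). We pass to this orbit by Lemma \ref{jump}, and are back in the first case. The total cost is as small as we wish, and Proposition \ref{fw} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Take $r=1$ and $X(\omega)=(-\omega_2,\omega_1)$. The field $Y$ has no zero, so $\Sigma$ is a periodic orbit. By (ii), $\bar\rho$ is the only stationary solution. By Theorem \ref{th2}, $\mu_N$ concentrates exponentially on $\Sigma$. Every limit point of the law of $\pi^N$ under $\mu_N$ is thus carried by $\Sigma$, and it is invariant under $S_t$ by Proposition \ref{conc}. The only such measure is the law of $\rho^{\mathrm{per}}_U$. The convergence of the process follows from Proposition \ref{conc} and Lemma \ref{pde}.
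\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Embed $\mc M$, with codimension at least two, in an affine chart of a projective space $\R P^r$. The complement $W$ of an open tubular neighborhood is compact and connected, with nonempty boundary. By \cite[Theorem 8.1]{mi}, $W$ carries a Morse function which is constant, minimal and regular on $\partial W$, and has no critical point of index zero.

Using a partition of unity, choose a smooth vector field on $\R P^r$ with the following properties. On $W$ it is minus the gradient of this function. In the tube, outside $\mc M$, it strictly decreases the distance to $\mc M$. Near $\mc M$ it is the sum of an extension of $Z$ and of a normal linear contraction, so strong that $\mc M$ is normally attracting. Let $X$ be its lift to $\Sp^r$, which is odd.

Let $Y$ be $C^1$ close to $X$. The two lifts of $\mc M$ persist and form an attractor $A$, whose basin contains the two tubes. Read through the tubular projection, $Y$ is $C^1$ close to $Z$ on each component of $A$. Consider an orbit which never enters the tubes. By upper semicontinuity of the chain recurrent set, its limit set is close to one critical point, so the orbit converges to the nearby hyperbolic zero of $Y$. These zeros are finitely many and none is a sink. Their stable manifolds therefore have measure zero, and the basin of $A$ is dense. It remains to apply Theorems \ref{th1} and \ref{th2} with a smaller $\delta$.
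\end{proof}

\begin{proof}[Proof of Proposition \ref{equal}]
Let $\bar m=2b-1$, and apply \eqref{ent} with $\psi=\artanh\bar m$. Then $\mc E$ is minimal exactly at $m=\bar m$. By \eqref{qpos} and the Poincar\'e inequality, $\frac d{dt}\mc E(m)\le-c\|m-\bar m\|^2$ along every complete solution. Since $\mc E$ is bounded, $m\to\bar m$ in $L^2$ along a sequence of times tending to $-\infty$. As $\mc E(m)$ is nonincreasing, $m=\bar m$ at all times. By Lemma \ref{attr}, the constant profile $b$ is an attractor, and its basin is $\mc F$. It is accessible with $V=0$, and Proposition \ref{fw} concludes the proof.
\end{proof}

\end{document}
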